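\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\calS}{\mathcal S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cont}[1]{\mathcal H^{#1}_\infty}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}

\title[Ramification and the dimension of escaping sets]{Ramification and the Hausdorff Dimension of\\ Escaping Sets in the Speiser Class}
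\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 30D35, 37F35}
\keywords{Transcendental entire functions; escaping sets; Hausdorff dimension; Speiser class; ramification.}

\begin{document}
\begin{abstract}
We prove that a transcendental entire function with finitely many singular values, no finite asymptotic value and bounded local degrees has an escaping set of Hausdorff dimension two, however fast it grows. More generally, if the local degree at $z$ is $O((\log|z|)^p)$, then the dimension is at least $1+1/(1+p)$. This bound is attained for every $p>0$, and it can fail when the singular set has a single accumulation point. The lower bounds come from a criterion for the Eremenko--Lyubich class, in which the growth hypotheses of Bara\'nski, Schubert and Bergweiler--Karpi\'nska--Stallard are replaced by a hypothesis on the size of the tracts.
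\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a transcendental entire function with iterates $f^n$. The \emph{escaping set} of $f$ is
\[
 I(f)=\{z\in\C:f^n(z)\to\infty\}.
\]
We write $S(f)$ for the closure of the set of critical values and finite asymptotic values, and $\deg(f,z)$ for the local degree at $z$. The function belongs to the Speiser class $\calS$ if $S(f)$ is finite, and to the Eremenko--Lyubich class $\calB$ if $S(f)$ is bounded. In both cases $I(f)$ is contained in the Julia set $J(f)$ \cite{EL}, so lower bounds for $\dimH I(f)$ also apply to $J(f)$.

The dimension of $I(f)$ always lies in $[1,2]$ (see \cite[Theorem~9.1]{BR}). McMullen \cite{McM} showed that it equals two for exponential maps. Bara\'nski \cite{Bar} and Schubert \cite{Sch} extended this to all functions of finite order in $\calB$, and Cui \cite{Cui} has recently treated functions of finite order that are bounded on a curve to infinity. For infinite order, Bergweiler, Karpi\'nska and Stallard \cite{BKS} proved that, if $f\in\calB$ and $M(r,f)=\max_{|z|=r}|f(z)|$, then
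\begin{equation}\label{eq:BKS}
 \log\log M(r,f)\le(\log r)^{1+p+o(1)}\quad\Longrightarrow\quad\dimH I(f)\ge1+\frac1{1+p}.
\end{equation}

In the opposite direction, Rempe and Stallard \cite{RS}, building on examples of Stallard \cite{Sta}, realized every dimension in $[1,2]$ within $\calB$. Albrecht and Bishop \cite{AB} found the first functions in $\calS$ with Julia sets of dimension less than two. Fu and Su \cite{FS} then realized every escaping dimension in $\calS$, and showed that \eqref{eq:BKS} is sharp there.

These results leave open what causes a small escaping set in the Speiser class. The lower bounds above say only that fast growth is necessary, and they do not distinguish $\calS$ from $\calB$. The examples in \cite{AB} and \cite{FS} have a further feature, namely a finite asymptotic value. Our main theorem shows that this feature, or else high ramification, is unavoidable.

\begin{theorem}\label{thm:main}
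Let $f\in\calS$ have no finite asymptotic value. If the local degrees of $f$ are bounded, then
\[
 \dimH I(f)=\dimH J(f)=2.
\]
More generally, if $p\ge0$ and $\deg(f,z)=O((\log|z|)^p)$ as $z\to\infty$, then
\[
 \dimH I(f)\ge1+\frac1{1+p}.
\]
\end{theorem}

There is no assumption on the growth, the number or the shape of the tracts, or the orbits of the singular values. For instance, the basic form of Bishop's folding theorem \cite{Bis} produces functions with two critical values, no finite asymptotic value and bounded local degrees. They may grow arbitrarily fast, yet all of them have escaping sets of dimension two.

The exponent in Theorem~\ref{thm:main} is optimal, and the finiteness of $S(f)$ is essential.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For every $p>0$ there is a transcendental entire function $f$ with $S(f)=\{-1,1\}$, no finite asymptotic value, $\deg(f,z)=O((\log|z|)^p)$ and
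\[
 \dimH I(f)=1+\frac1{1+p}.
\]
\item There is $f\in\calB$ with no finite asymptotic value, local degrees at most $8$ and $\dimH I(f)=1$, such that $S(f)$ has only one accumulation point.
\end{enumerate}
\end{theorem}

Thus the dimension of the escaping set detects a difference between $\calS$ and $\calB$. The construction also gives another proof of \cite[Theorem~1.1]{FS}; see Subsection~\ref{sec:endpoint}.

Asymptotic values can be allowed if ramification is measured by Nevanlinna's proximity function
\[
 m(r,a)=\frac1{2\pi}\int_0^{2\pi}\log^+\frac1{|f(re^{it})-a|}\,dt.
\]
We call a set $G\subset(1,\infty)$ of radii \emph{substantial} if it has positive lower logarithmic density, that is, if $\liminf_{R\to\infty}(\log R)^{-1}\int_{G\cap(1,R)}dr/r>0$.

\begin{theorem}\label{thm:proximity}
Let $f\in\calS$ and $p\ge0$. If $\sum_{a\in S(f)}m(r,a)=O((\log r)^p)$ on a substantial set of radii, then $\dimH I(f)\ge1+1/(1+p)$.
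\end{theorem}

In the class $\calB$ we remove the growth hypothesis from \eqref{eq:BKS}, and we obtain a substitute for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:classB}
Let $f\in\calB$.
\begin{enumerate}
\item Let $S(f)\cup\{f(0)\}\subset D(0,R)$, and let $\theta(r)$ be the measure of $\{t\in[0,2\pi]:|f(re^{it})|\ge R\}$. If $c>0$, $p\ge0$ and $\theta(r)\ge c(\log r)^{-p}$ on a substantial set of radii, then $\dimH I(f)\ge1+1/(1+p)$.
\item Suppose that there are $\varepsilon>0$ and $N$ such that, for all $a\in S(f)$, each component of $f^{-1}(D(a,\varepsilon))$ is mapped properly onto $D(a,\varepsilon)$ with degree at most $N$. Then $\dimH I(f)=2$.
\end{enumerate}
\end{theorem}

By the inequality $\log\log M(r,f)\ge\pi\int_{r_0}^{r/2}dt/(t\theta(t))-O(1)$ (see \cite[Theorem~III.68]{Tsuji}), part (i) contains \eqref{eq:BKS} and the theorem of Bara\'nski and Schubert. Part (ii) applies to every hyperbolic function without finite asymptotic values whose Fatou components contain a uniformly bounded number of critical points. Bergweiler, Fagella and Rempe-Gillen \cite{BFR} showed that the Julia sets of these functions are locally connected. We conclude that they all have dimension two.

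The orbits behind \eqref{eq:BKS} increase as fast as possible at every step, and for a rapidly growing function such orbits may be scarce. We use orbits that are also allowed to fall. From a large modulus, an orbit may drop to any level above a slowly increasing threshold. The loss of Hausdorff content in a drop is only polynomial in the logarithm of the threshold. It is repaid by one step through a maximum modulus point, where the gain is exponential. The estimate at maximum modulus points is taken from \cite[Section~3]{BKS}, and a two-step return to a fixed square was used for the hyperbolic dimension in \cite{BKZ}. What remains is to show that the tracts have large content in logarithmic coordinates. For $f\in\calS$ this follows from Beurling's estimate in the preimages of small disks around the singular values.

The examples have tracts of the same width as those of \cite{Sta} and \cite{FS}, but they do not use folding. We first build a quasiregular map $g$ with zeros of high order, which is small outside a thin network and whose nonzero critical values tend to infinity. We then compose $g$ with an entire function $G$ that has integer critical values and takes integer values on a very dense set. After a slight perturbation of $g$, the map $\cos(\pi G\circ g)$ has only the critical values $\pm1$. The function $G$ comes from an interpolation of power maps, in the spirit of Kisaka and Shishikura \cite{KS} and Burkart and Lazebnik \cite{BL}.

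Section~\ref{sec:prelim} contains the notation and two covering arguments. Section~\ref{sec:thick} proves the general lower bound, and Section~\ref{sec:ramification} verifies its hypothesis in the settings above. The maps $g$ and $G$ are constructed in Section~\ref{sec:models} and combined in Section~\ref{sec:corrected}. Section~\ref{sec:dimension} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric notation, Hausdorff content and logarithmic coordinates}
We write $D(z,r)$ for an open disk, $\D=D(0,1)$, $\HH=\{\Rea z>0\}$, and $dA$ for area measure. The letters $c,C$ denote positive constants that may change from line to line, and $u\asymp v$ means $c\le u/v\le C$. A set is \emph{periodic} if it is invariant under translation by $2\pi i$.

The \emph{$s$-content} $\cont s(E)$ is the infimum of $\sum r_j^s$ over all countable covers of $E$ by disks $D(z_j,r_j)$. It is countably subadditive, and it vanishes exactly when the $s$-dimensional Hausdorff measure does. An $L$-Lipschitz map increases it by a factor of at most $(2L)^s$. It is continuous along decreasing sequences of compact sets, and $\cont2$ is comparable to area. If a measure satisfies $\mu(D(z,r))\le Cr^s$ for all disks, then $\cont s(E)\ge\mu(E)/C$. See \cite{Mat}.

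For a map $u$ on the plane, put $\hat u=u\circ\exp$. We call $f\in\calB$ \emph{normalized} if $S(f)\cup\{f(0)\}\subset\D$. This can be arranged by conjugating with a dilation. In that case $F=\log\hat f$ maps each component of $\{|\hat f|>1\}$ conformally onto $\HH$, and $\exp$ is injective on each component \cite[Section~2]{EL}. Koebe's quarter theorem gives
\begin{equation}\label{eq:ell}
 \ell(z):=\frac{\Rea F(z)}{|F'(z)|}\le4\pi.
\end{equation}
If $E\subset\{\Rea z\ge1\}$ is closed and periodic, then so is $F^{-1}(E)=\hat f^{-1}(\exp E)$.

For $0<\delta<1$ and $X>0$, let
\[
 Q_\delta(X)=\{z:\delta X\le\Rea z\le X,\ |\Ima z|\le X\}.
\]
A periodic set $A$ is \emph{$d$-thick} if there is $\delta>0$ such that
\begin{equation}\label{eq:thick}
 \cont d(A\cap Q_\delta(X))\ge\delta X^d\quad\text{for all large }X.
\end{equation}
Note that $Q_{\delta/4}(X)$ contains the $(\delta X/4)$-neighborhood of $Q_\delta(X/2)$.

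\subsection{Conformal and quasiconformal estimates}
Let $\Psi$ be univalent in $\HH$, and let $K\subset\HH$ have hyperbolic diameter at most $D$, where $D\ge1$. Koebe's distortion theorem gives
\begin{equation}\label{eq:koebe}
 e^{-CD}\le\frac{|\Psi(\xi_1)-\Psi(\xi_2)|}{|\Psi'(\xi)|\,|\xi_1-\xi_2|}\le e^{CD}
 \quad\text{for }\xi,\xi_1,\xi_2\in K,\ \xi_1\ne\xi_2.
\end{equation}
If $U\subsetneq\C$ is simply connected, $z\in U$ and $\Gamma\subset\partial U$ is closed, then Beurling's projection theorem bounds the harmonic measure by
\begin{equation}\label{eq:beurling}
 \omega_U(z,\Gamma)\le C\left(\frac{\min\{\dist(z,\partial U),\diam\Gamma\}}{\dist(z,\Gamma)}\right)^{1/2};
\end{equation}
see \cite[Chapters~I and~III]{GM}.

\begin{lemma}[Logarithmic lifts]\label{lem:qc}
Let $\varphi:\C\to\C$ be $2$-quasiconformal and fix $0$ and $1$. Let $\tilde\varphi$ be its lift, so that $\exp\circ\,\tilde\varphi=\varphi\circ\exp$ and $\tilde\varphi(0)=0$.
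\begin{enumerate}
\item With an absolute constant $C$, both $\tilde\varphi$ and its inverse increase a distance $r$ to at most $C\max\{r^{1/2},r\}$, and $x/2-C\le\Rea\tilde\varphi(z)\le2x+C$ for $x=\Rea z\ge0$.
\item Suppose that the dilatation of $\varphi$ tends to $1$ at infinity, and let $\varepsilon>0$ and $q<\infty$. On all unit disks sufficiently far to the right, $\tilde\varphi$ and its inverse are uniformly H\"older continuous with exponent $1-\varepsilon$, and the Jacobian of $\tilde\varphi$ is uniformly bounded in $L^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lift commutes with translation by $2\pi i$. By quasisymmetry, it maps unit disks onto sets whose diameter and inner radius are comparable to $1$. A $K$-quasiconformal map is locally H\"older continuous with exponent $1/K$, and its Jacobian is locally in $L^q$ for $q<K/(K-1)$, with uniform bounds \cite[Sections~3.10 and~13.2]{AIM}. Apply these facts on disks of radius $2$. The bounds for $\Rea\tilde\varphi$ express the H\"older continuity of $\varphi$ and $\varphi^{-1}$ at infinity.
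\end{proof}

\subsection{Transferring content from one set to another}

\begin{lemma}[Spreading of content]\label{lem:spread}
Let $s,t\in[1,2]$, let $A$ be bounded, and let $\kappa>0$. Suppose that each $z\in A$ has a radius $r(z)\in(0,L]$ with
\[
 \cont s(E\cap D(z,r(z)))\ge\kappa\,r(z)^s.
\]
Put $E_0=E\cap\bigcup_{z\in A}D(z,r(z))$. The following hold with an absolute constant $c$.
\begin{enumerate}
\item If $s\le t$ and $\cont t(A)\ge\theta X^t$, where $\theta\le1$, then
\[
 \cont s(E_0)\ge c\,\theta X^s\min\{1,\kappa(X/L)^{t-s}\}.
\]
\item If $t\le s$ and $r(z)\ge l$ for all $z\in A$, then $\cont s(E_0)\ge c\,\kappa\,l^{s-t}\,\cont t(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $E_0$ by disks $D(w_i,\rho_i)$, and put $\Sigma=\sum\rho_i^s$. Let $A'$ consist of those $z\in A$ for which $D(z,r(z))$ meets a covering disk with $\rho_i\ge r(z)$. The doubles of the disks that occur in this way cover $A'$.

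If $z\in A\setminus A'$, every covering disk that meets $D(z,r(z))$ lies in $D(z,3r(z))$. The $5r$-covering theorem provides points $z_j\in A\setminus A'$, with radii $r_j=r(z_j)$, such that the disks $D(z_j,3r_j)$ are disjoint and the disks $D(z_j,15r_j)$ cover $A\setminus A'$. Hence $\kappa\sum r_j^s\le\Sigma$, and
\[
 \cont t(A)\le4\sum\nolimits'\rho_i^t+225\sum r_j^t,
\]
where the first sum runs over the disks used for $A'$.

In (i) we may assume that $\Sigma\le X^s$, so that $\rho_i\le X$. The right side is then at most $(4X^{t-s}+225L^{t-s}/\kappa)\Sigma$. In (ii), all radii in the two sums are at least $l$, and $\kappa\le1$. The right side is then at most $229\,l^{t-s}\Sigma/\kappa$.
\end{proof}

\subsection{A covering criterion for upper bounds}
The next statement is a variant of the covering principle in \cite[Theorem~2.3]{FS}. Put $S_x=[x,x+1]\times[-\pi,\pi]$.

\begin{proposition}[Small content and a small integral]\label{prop:upper}
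Let $f\in\calB$ be normalized, let $1<s<2$ and $a>0$, and put $T=\{\Rea F\ge1\}$. Suppose that, as $x\to\infty$,
\[
 \cont s(T\cap S_x)=O(x^{-a})\quad\text{and}\quad
 \int_{T\cap S_x}\frac{|F'|^{2-s}}{(\Rea F)^a}\,dA=o(x^{-a}).
\]
Then $\dimH I(f)\le s$.
\end{proposition}
\begin{proof}
For large $X_0$, let $E=\{z:\Rea F^n(z)\ge X_0\text{ for all }n\ge0\}$. The first hypothesis shows that $\kappa=\sup_{x\ge X_0}x^a\cont s(E\cap S_x)$ is finite.

Tile $\{\Rea z\ge X_0\}$ by the squares $Q=[X,2X]\times[jX,(j+1)X]$, where $X=2^nX_0$. By periodicity, $\cont s(E\cap Q)\le C\kappa X^{2-a}$. For each inverse branch $\Psi$ of $F$, estimate \eqref{eq:koebe} gives
\[
 \cont s(\Psi(E\cap Q))\le C\kappa\int_Q\frac{|\Psi'(\xi)|^s}{(\Rea\xi)^a}\,dA
 =C\kappa\int_{\Psi(Q)}\frac{|F'|^{2-s}}{(\Rea F)^a}\,dA.
\]
The sets $\Psi(E\cap Q)$ cover $E$. The sets $\Psi(Q)$ have disjoint interiors, and their diameters are bounded by \eqref{eq:ell}. Sum over those that meet $S_x$. The constants do not depend on $X_0$, so the second hypothesis gives $\kappa\le\kappa/2$ when $X_0$ is large. Hence $E$ has zero $s$-dimensional measure. Every escaping orbit enters $\exp E$, and preimages under $f$ do not increase dimension.
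\end{proof}

\section{Thick tracts and escaping orbits}\label{sec:thick}

All our lower bounds are deduced from the following criterion.

\begin{theorem}[Thick tracts give large escaping sets]\label{thm:criterion}
Let $f\in\calB$ be normalized, and let $1<d\le2$. If $\{\Rea F\ge b\}$ is $d$-thick for some $b>0$, then $\dimH I(f)\ge d$.
\end{theorem}

Let $\delta$ be the constant in \eqref{eq:thick} for this set. Fix $s\in(1,d)$, and put $\gamma=d-s$ and $Q(X)=Q_{\delta/4}(X)$. In this section $E$ denotes a closed periodic subset of $\{\Rea z\ge1\}$, and $Y$ is sufficiently large. Constants may depend on $f,b,\delta,d,s$, but not on $E$ or $Y$. Define
\[
 \kappa(E,Y)=\inf_{X\ge Y}X^{-s}\,\cont s(E\cap Q(X)).
\]

\subsection{Pulling back one rectangle}

\begin{lemma}[Local pullback]\label{lem:pullback}
There is $C_1\ge1$ such that the following hold.
\begin{enumerate}
\item If $\Rea F(z)\ge Y$ and $r=C_1\ell(z)$, then $\cont s(F^{-1}(E)\cap D(z,r))\ge c\,\kappa(E,Y)\,r^s$.
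\item If $\Rea F(z)\ge b$, then $\cont s(F^{-1}(E)\cap D(z,r))\ge Y^{-C_1}\kappa(E,Y)\,r^s$ for some $r\le Y^{C_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=F(z)$ and $X=\max\{\Rea\xi,Y\}$. Let $\Psi$ be the inverse branch with $\Psi(\xi)=z$. Translate $Q(X)$ by a multiple of $2\pi i$ to a rectangle $Q'$ whose horizontal axis passes within distance $\pi$ of $\xi$. Then $\cont s(E\cap Q')\ge\kappa(E,Y)X^s$.

The hyperbolic diameter of $Q'\cup\{\xi\}$ is at most $C$ if $\Rea\xi\ge Y$, and at most $C\log Y$ otherwise. Let $B$ be the corresponding distortion bound in \eqref{eq:koebe}, so that $B=C$ or $B=Y^C$. With $r=3BX|\Psi'(\xi)|$, we have
\[
 \Psi(Q')\subset D(z,r)\quad\text{and}\quad
 \cont s(\Psi(E\cap Q'))\ge cB^{-2s}\kappa(E,Y)\,r^s.
\]
Finally, $X|\Psi'(\xi)|=\ell(z)X/\Rea\xi$. This equals $\ell(z)$ in the first case, and it is at most $4\pi Y/b$ in the second.
\end{proof}

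\subsection{A gain in one or two steps}
Put $H_Y=\{\Rea z\ge\delta Y/8\}$, which contains $Q(X)$ for $X\ge Y/2$. Define
\[
 E_1=F^{-1}(E)\cap H_Y,\quad E_2=F^{-1}(E_1)\cap H_Y\quad\text{and}\quad\mathcal P_Y(E)=E_1\cup E_2.
\]

\begin{lemma}[Doubling of content]\label{lem:gain}
For each large $Y$ there is $\beta(Y)>0$, independent of $E$, such that
\[
 \kappa(\mathcal P_Y(E),Y/2)\ge\min\{\beta(Y),\,2\kappa(E,Y)\}.
\]
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(E,Y)$, and assume that $\kappa>0$. Fix $K>C_1+1$ with $K\gamma/2\ge C_1(1+\gamma)$.

\emph{Case 1: $X\ge Y^K$.}
Apply Lemma~\ref{lem:spread}(i) with $t=d$ and $L=Y^{C_1}$ to the set $\{\Rea F\ge b\}\cap Q_\delta(X/2)$, using the radii of Lemma~\ref{lem:pullback}(ii). All these disks lie in $Q(X)$. By the choice of $K$, we have $Y^{-C_1}(X/L)^\gamma\ge X^{\gamma/2}$. Therefore
\begin{equation}\label{eq:drop}
 X^{-s}\,\cont s(E_1\cap Q(X))\ge c\min\{1,\kappa X^{\gamma/2}\}\ge\min\{c,2\kappa\}.
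\end{equation}

\emph{Case 2: $Y/2\le X<Y^K$.}
The function $\calM(x)=\log M(e^x,f)$ is convex and increasing. For large $x$, choose $z_x$ with $\Rea z_x=x$, $|\Ima z_x|\le\pi$ and $\Rea F(z_x)=\calM(x)$. If $\calM$ is differentiable at $x$, then $F'(z_x)=\calM'(x)$, because $\Rea F(z)\le\calM(\Rea z)$ with equality at $z_x$. Thus $\ell(z_x)=\calM(x)/\calM'(x)$. By \eqref{eq:ell}, it follows that $\calM(x)\ge e^{x/13}$ for large $x$.

Put $\varepsilon=\gamma/12$. Since $\calM'/\calM^{1+\varepsilon}$ is integrable near infinity, there is a point of differentiability $x\in[X/2,X/2+1]$ with $\calM'(x)\le\calM(x)^{1+\varepsilon}$. Write $M=\calM(x)$. For large $Y$,
\[
 \ell(z_x)\ge M^{-\varepsilon},\quad M\ge Y^K\quad\text{and}\quad X^s\le M^\varepsilon.
\]
By \eqref{eq:drop}, we have $\kappa(E_1,M)\ge c\min\{1,\kappa M^{\gamma/2}\}$. Apply Lemma~\ref{lem:pullback}(i) at $z_x$, with $E_1$ and $M$ in place of $E$ and $Y$. The disk has bounded radius, so it lies in $Q(X)$. We obtain
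\[
 X^{-s}\,\cont s(E_2\cap Q(X))\ge cM^{-3\varepsilon}\min\{1,\kappa M^{\gamma/2}\}\ge\min\{cM^{-\gamma/4},2\kappa\}.
\]
Since $M\le\calM(Y^K)$, we may take $\beta(Y)=c\,\calM(Y^K)^{-\gamma/4}$.
\end{proof}

\subsection{Raising the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose a large $Y_1$ and a sequence $Y_n\to\infty$ with $Y_{n+1}\in\{Y_n,2Y_n\}$. By repeating each value often enough, we can arrange that $\inf_n2^n\beta(Y_n)>0$. For $N\ge1$, define
\[
 E_{N,N+1}=H_{Y_{N+1}}\quad\text{and}\quad E_{N,n}=\mathcal P_{Y_n}(E_{N,n+1})\quad\text{for }n=N,\dots,1.
\]
Put $\kappa_n=\kappa(E_{N,n},Y_n/2)$. Then $\kappa_{N+1}\ge c$. Since $Y_{n+1}/2\le Y_n$, Lemma~\ref{lem:gain} gives $\kappa_n\ge\min\{\beta(Y_n),2\kappa_{n+1}\}$. Hence $\kappa_1$ has a positive lower bound independent of $N$.

The operation $\mathcal P_Y$ is monotone, and its values lie in $H_Y$. The compact sets $E_{N,1}\cap Q(Y_1)$ therefore decrease with $N$, and their intersection has positive $s$-content. Let $z$ belong to this intersection. Each operation $\mathcal P_{Y_n}$ accounts for one or two iterates, and the half-planes $H_{Y_n}$ decrease. Thus $F^i(z)\in H_{Y_n}$ whenever $i\ge2n$. It follows that $e^z\in I(f)$, so $\dimH I(f)\ge s$. Now let $s\uparrow d$.
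\end{proof}

\section{Ramification and the thickness of the tracts}\label{sec:ramification}

In this section $f$ is normalized, $p\ge0$ and $d=1+1/(1+p)$. We shall use the identity
\begin{equation}\label{eq:identity}
 p(d-1)=2-d.
\end{equation}
If $G$ is a substantial set of radii, there is $\delta>0$ such that $\log G\cap[\delta X,X]$ has measure at least $\delta X$ for all large $X$.

\subsection{Preimages of disks around the singular values}
Let $f\in\calS$, and put $S'=S(f)\cup\{f(0)\}$. Fix $\rho>0$ such that the disks $D(a,2\rho)$, $a\in S'$, are disjoint and lie in $\D$. Set
\[
 A=\{|\hat f|\ge2\}\quad\text{and}\quad K=\{w:|w|\le2,\ \dist(w,S')\ge\rho\}.
\]

\begin{lemma}[Regular values]\label{lem:regular}
If $\hat f(z)\in K$, there is a radius $r$ such that $c/|\hat f'(z)|\le r\le C$ and $\cont d(A\cap D(z,r))\ge cr^d$.
\end{lemma}
\begin{proof}
Cover $K$ by finitely many compact sets $K_i$, each contained in a simply connected domain $W_i\subset\C\setminus S'$ that also contains $\overline{D(3,1)}$. Suppose that $\hat f(z)\in K_i$, and let $\Psi$ be the inverse branch of $\hat f$ on $W_i$ that takes $\hat f(z)$ to $z$. Since $\exp\circ\Psi$ is a branch of $f^{-1}$, the image of $\Psi$ contains no disk of radius greater than $\pi$. Koebe's theorems give $1/|\hat f'(z)|\le C$. They also show that $\Psi(D(3,1))\subset A$ contains a disk of radius $c/|\hat f'(z)|$ inside $D(z,C/|\hat f'(z)|)$.
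\end{proof}

Suppose next that $\hat f(z)\in D(a,\rho)$ with $a\in S'$. Let $U'$ be the component of $f^{-1}(D(a,\rho))$ containing $e^z$. It is simply connected. Either $f:U'\to D(a,\rho)$ is conformally equivalent to a power map of degree $k\ge1$, or it is a universal covering of the punctured disk, in which case we put $k=\infty$. Define the \emph{depth}
\[
 \tau(z)=1+\min\{k,t\},\quad\text{where}\quad t=\log\frac\rho{|\hat f(z)-a|}\in(0,\infty].
\]
At all other points, put $\tau(z)=1$.

\begin{lemma}[Content at a given depth]\label{lem:depth}
If $\Rea z$ is large, there is $r\le C$ with
\[
 \cont d(A\cap D(z,r))\ge c\,\tau(z)^{1-d}r^d.
\]
\end{lemma}
\begin{proof}
If $|\hat f(z)|>2$, take $r$ small. If $\hat f(z)\in K$, apply Lemma~\ref{lem:regular}. It remains to consider $\hat f(z)\in D(a,\rho)$.

A component $U'$ that contains $0$ also contains a preimage of $a=f(0)$, so it is bounded. Hence $0\notin U'$ when $\Rea z$ is large. The component $U$ of $\exp^{-1}(U')$ containing $z$ is then a conformal copy of $U'$, and $\dist(z,\partial U)\le\pi$.

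We first find a curve $\Gamma\subset\partial U$ with
\begin{equation}\label{eq:curve}
 \omega_U(z,\Gamma)\ge\frac12\quad\text{and}\quad\int_\Gamma|\hat f'(w)|\,|dw|\le C\tau(z).
\end{equation}
If $t>k$, take $\Gamma=\partial U$. Otherwise, let $\Psi:\overline\HH\to\overline U$ be the lift of $\xi\mapsto a+\rho e^{-\xi}$ under $\hat f$, with $z=\Psi(t+iy)$. Take $\Gamma=\Psi(i[y-t,y+t])$. The segment has harmonic measure $1/2$ at $t+iy$, so \eqref{eq:curve} holds in this case too.

Put $\Delta=\dist(z,\Gamma)$. By \eqref{eq:beurling}, we have $\Delta\le C$ and $\diam\Gamma\ge c\Delta$. Thus $\Gamma\cap D(z,2\Delta)$ contains an arc of diameter at least $c\Delta$, and so has $1$-content at least $c\Delta$. By \eqref{eq:curve}, the part of $\Gamma$ on which $|\hat f'|>C_2\tau(z)/\Delta$ has length at most $C\Delta/C_2$. For a large fixed $C_2$, the set
\[
 B=\{w\in\Gamma\cap D(z,2\Delta):|\hat f'(w)|\le C_2\tau(z)/\Delta\}
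\]
therefore satisfies $\cont1(B)\ge c\Delta$.

Since $\hat f(B)\subset K$, Lemma~\ref{lem:regular} assigns to each $w\in B$ a radius $r(w)\ge c\Delta/\tau(z)$. If $r(w)\ge\Delta$ for some $w$, then $r=3r(w)$ has the required property. Otherwise, Lemma~\ref{lem:spread}(ii), with exponents $d$ and $1$, gives
\[
 \cont d(A\cap D(z,3\Delta))\ge c\bigl(\Delta/\tau(z)\bigr)^{d-1}\Delta.\qedhere
\]
\end{proof}

\begin{proposition}[Thickness in the Speiser class]\label{prop:speiser}
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:proximity}, the set $A$ is $d$-thick.
\end{proposition}
\begin{proof}
We claim that, for some $\delta>0$ and all large $X$, the inequality $\tau\le CX^p$ holds on a subset of $Q_\delta(X/2)$ of area at least $cX^2$. Granting this, apply Lemma~\ref{lem:spread}(i) to that subset, with exponents $d$ and $2$. By Lemma~\ref{lem:depth} and \eqref{eq:identity}, we may take $L=C$ and $\kappa=cX^{d-2}$. This gives $\cont d(A\cap Q_{\delta/4}(X))\ge cX^d$, as required.

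\emph{Under the hypotheses of Theorem~\ref{thm:main}.}
Here $k$ is finite, and $k=\deg(f,Z_0)$ for the unique preimage $Z_0$ of $a$ in $U'$. Write $Z=e^z$, with $\Rea z$ large. If $|Z_0|\le|Z|^2$, then $k\le C(\Rea z)^p$.

Suppose that $|Z_0|>|Z|^2$. Since $U'$ is simply connected and omits $0$, its hyperbolic density, for curvature $-4$, is at least $1/(4|w|)$ at $w$. The hyperbolic distance from $Z$ to $Z_0$ is thus at least $\frac18\log|Z_0|$. Hence Green's function of $U'$ at $(Z,Z_0)$ is at most $C|Z_0|^{-1/4}$. The number $t$ is $k$ times this value, so
\[
 t\le C(\log|Z_0|)^p|Z_0|^{-1/4}\le C.
\]
In both cases $\tau(z)\le C(\Rea z)^p$, which proves the claim.

\emph{Under the hypotheses of Theorem~\ref{thm:proximity}.}
Let $e^x$ belong to the given set of radii. By Chebyshev's inequality, $\sum_{a\in S(f)}\log^+(1/|\hat f-a|)\le Cx^p$ on at least half of each period of the line $\Rea z=x$. If $a=f(0)\notin S(f)$, then $k=1$. Thus $\tau\le Cx^p$ at these points, and the claim follows by integration in $x$.
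\end{proof}

\subsection{Width and valence in the Eremenko--Lyubich class}

\begin{proposition}[Wide tracts]\label{prop:width}
Let $f\in\calB$, $b>0$ and $A=\{\Rea F\ge b\}$. Let $\theta_A(x)$ be the length of one period of $A\cap\{\Rea z=x\}$. If $\theta_A(\log r)\ge c(\log r)^{-p}$ for $r$ in a substantial set $G$, then $A$ is $d$-thick.
\end{proposition}
\begin{proof}
On the part of $A\cap Q_\delta(X)$ lying above $\log G$, consider the measure $d\mu=dx\,dy/\theta_A(x)$. Its total mass is comparable to $X^2$. For $r\ge1$,
\[
 \mu(D(z,r))\le C\min\{r^2,X^2\}\le CX^{2-d}r^d.
\]
For $r\le1$, identity \eqref{eq:identity} gives
\[
 \mu(D(z,r))\le Cr\min\{1,rX^p\}\le Cr(rX^p)^{d-1}=CX^{2-d}r^d.
\]
Hence $\cont d(A\cap Q_\delta(X))\ge cX^d$.
\end{proof}

\begin{proposition}[Bounded valence]\label{prop:valence}
Under the hypothesis of Theorem~\ref{thm:classB}(ii), the set $\{|\hat f|\ge2\}$ is $2$-thick.
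\end{proposition}
\begin{proof}
Any disk of radius at most $\varepsilon/2$ either misses $S(f)$ or lies in some $D(a,\varepsilon)$ with $a\in S(f)$. Each component of its preimage is therefore a bounded simply connected domain, mapped with degree at most $N$.

Put $\eta=\varepsilon/4$, and let $U$ be the component of $\hat f^{-1}(D(\hat f(z),\eta))$ containing $z$. If the corresponding component of $f^{-1}(D(\hat f(z),\eta))$ contained $0$, it would lie in a fixed component of $f^{-1}(D(f(0),2\eta))$. This is impossible for large $\Rea z$. Thus $U$ is simply connected and $\exp$ is injective on it.

Let $h:\D\to U$ be conformal with $h(0)=z$. Then $|h'(0)|\le4\pi$, and $B=(\hat f\circ h-\hat f(z))/\eta$ is a Blaschke product of degree at most $N$ with $B(0)=0$. Such products form a compact family under locally uniform convergence. Consequently, for every unimodular $\lambda$, the set $\{\Rea(\lambda B)\ge1/2\}$ contains a disk of radius $c$ inside $D(0,1-c)$, where $c$ depends only on $N$. By Koebe's theorem, the set $\{|\hat f|\ge|\hat f(z)|+\eta/2\}$ occupies a definite proportion of some disk $D(z,r)$ with $r\le C$.

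Starting from the whole plane, Lemma~\ref{lem:spread}(i) with $s=t=2$ now shows inductively that each set $\{|\hat f|\ge n\eta/2\}$ is $2$-thick.
\end{proof}

\section{The two models}\label{sec:models}

We turn to the examples. Fix a nondecreasing sequence of integers $k_j\ge2$ such that $k_{j+1}/k_j\to1$ and $k_j\ge j^p$ for some $p>0$ and all large $j$. Put $R_j=R_0\log(j+2)$, where $R_0\ge30$ is a large absolute constant. Then $R_j=k_j^{o(1)}$. We write $Z=e^z$, and logarithms of subsets of $\C\setminus(-\infty,0]$ refer to the principal branch.

\subsection{The annular model}
Let $\Theta$ map $\D$ conformally onto the square $(-\pi,\pi)^2$, with $\Theta(0)=0$ and $\Theta'(0)>0$. By the Schwarz--Christoffel formula,
\begin{equation}\label{eq:SC}
 |\Theta'(w)|\asymp|1+w^4|^{-1/2}.
\end{equation}
For $j\ge1$, consider the slit annulus
\[
 \calA_j=\{e^{2\pi j}<|Z|<e^{2\pi(j+1)}\}\setminus(-\infty,0).
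\]
The function $\phi_j(Z)=\Theta^{-1}(\log Z-2\pi j-\pi)$ maps $\calA_j$ conformally onto $\D$, and it vanishes at $Z_j=e^{2\pi j+\pi}$.

\begin{lemma}[A map that is small outside a thin network]\label{lem:g}
There is a smooth quasiregular map $g:\C\to\C$, with dilatation at most $3/2$ and tending to $1$ at infinity, such that the following hold for all $j\ge1$.
\begin{enumerate}
\item We have $g=eR_j\phi_j^{k_j}$ on $\Delta_j=\{|\phi_j|\le e^{-2/k_j}\}$, and $|g|\ge R_j/2$ on $\partial\calA_j$.
\item The map $g$ is holomorphic near each point where its derivative vanishes. The critical points other than the $Z_j$ are simple. Their images have modulus at least $R_1/3$ and tend to infinity.
\item The map $g$ is holomorphic near the closure of $V_j=\{Z\in\calA_j:|g(Z)|<R_j/4\}$, and $Z_j$ is its only critical point there.
\item For $0<\sigma<1$, we have $\int_{\log V_j}|\hat g'|^\sigma\,dA\le C_\sigma R_j^\sigma k_j^{\sigma-1}$.
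\end{enumerate}
\end{lemma}
\begin{proof}
In $\calA_j$ we use the coordinate
\[
 \zeta=\alpha+i\beta=1+k_j\log\phi_j,
\]
defined modulo $2\pi ik_j$. Thus $\alpha<1$ in $\calA_j$. Let $D_j=\{\alpha\le0\}$ and $\Omega=\C\setminus\bigcup_jD_j$. By \eqref{eq:SC}, the set $\log D_j$ has distance at least $c/k_j$ from the boundary of the square $\log\calA_j$. Along the middle half of each side, it fills the square up to distance $C/k_j$ from that side.

\emph{Step 1. A steep harmonic function.}
Take the harmonic measure of the outer circle in $\Omega\cap\{|Z|<e^{2\pi n}\}$, normalize it to be $1$ at the origin, and let $n\to\infty$ along a subsequence. The limit $u$ is positive and harmonic in $\Omega$, and it vanishes on $\partial\Omega$. Extended by zero, it is subharmonic in the plane.

Let $\mu(x)$ be the maximum of $u$ on $|Z|=e^x$. Suppose that $j$ is large and that $x$ lies in the middle third of $[2\pi j,2\pi(j+1)]$. In the coordinate $z$, the maximum is attained within distance $C/k_j$ of the slit. A definite proportion of the disk of radius $2C/k_j$ around this point lies over $D_j$. The mean value inequality gives $\mu(x)\le(1-c)\mu(x+2C/k_j)$, and hence
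\[
 \mu(2\pi(j+1))\ge e^{ck_j}\mu(2\pi j).
\]
On the other hand, Harnack's inequality along $\partial\calA_j$ gives $u\ge e^{-Ck_{j+1}}\mu(2\pi j)$ there. Our assumptions imply that $\sum_{i<j}k_i/(k_{j+1}+j)\to\infty$. After multiplying $u$ by a constant, we therefore have
\[
 u\ge2M_j\text{ on }\partial\calA_j\text{ for all }j\ge1,\quad\text{where }M_j=M_0e^j,
\]
and $M_0$ is as large as we wish. The minimum principle gives $u\ge2M_j\alpha$ for $0\le\alpha\le1$.

Now discard the extension by zero, and extend $u$ to $|\alpha|<1$ by odd reflection in each $\calA_j$. Let $U(\beta)\ge M_j$ be its value at $\zeta=1/2+i\beta$. By the boundary Harnack inequality, $u/\alpha\asymp U(\beta)$ for $|\alpha|\le3/4$, and the second derivatives of $u$ with respect to $\zeta$ are $O(U(\beta))$ for $|\alpha|\le1/2$. Thus there is an absolute constant $\alpha_0\in(0,1/10)$ such that $|\nabla_\zeta u|\asymp U(\beta)$ for $|\alpha|\le2\alpha_0$.

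\emph{Step 2. Integer periods.}
Choose $\varepsilon_j\in[0,1)$ so that, with
\[
 u_1(Z)=\sum_j\varepsilon_j\log|1-Z/Z_j|,
\]
the conjugate of $u+u_1$ has period in $2\pi\Z$ around each $D_j$. Then $u+u_1=\log|\calE|$ for a holomorphic function $\calE$ without zeros, defined outside the sets $\{\alpha\le-1/2\}$. On $\overline{\calA_j}\cap\{\alpha\ge-1\}$ we have $|u_1|\le Cj^2$, independently of the $\varepsilon_i$. Hence $|\nabla_\zeta u_1|\le Cj^2$ for $|\alpha|\le1/2$. Writing $\calE'=d\calE/d\zeta$ and taking $M_0$ large, we obtain
\begin{equation}\label{eq:steep}
 |\calE'/\calE|\asymp U(\beta)\ge M_j\quad\text{for }|\alpha|\le2\alpha_0.
\end{equation}

\emph{Step 3. Gluing.}
Put $g_0=R_je^\zeta=eR_j\phi_j^{k_j}$ in $\calA_j$. Fix a smooth function $\chi$ with values in $[0,1]$ that vanishes on $(-\infty,-2\alpha_0]$ and equals $1$ on $[-\alpha_0,\infty)$. Define
\[
 g=\chi(-\alpha)g_0+\chi(\alpha)\calE\quad\text{in }\calA_j,
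\]
and $g=\calE$ outside the sets $\calA_j$. This map is smooth. It is holomorphic except in the bands $\alpha_0\le|\alpha|\le2\alpha_0$.

For large $M_0$, we have $|\calE|+|\calE'|\le1/M_j$ in the band where $\alpha<0$, and $|\calE|,|\calE'|\ge M_jR_j$ in the band where $\alpha>0$. In both bands, therefore, $g$ has nonzero derivative, dilatation $1+O(1/M_j)$, and modulus at least $R_j/2$. Moreover, $|g|\ge R_j$ on $\overline{\calA_j}\cap\{\alpha\ge2\alpha_0\}$. The minimum principle gives $|g|\ge R_1$ for $|Z|\le e^{2\pi}$.

For $|\alpha|<\alpha_0$ we have $g=g_0+\calE$. At a critical point there, $\calE'=-g_0$, so \eqref{eq:steep} gives $|\calE|\le|g_0|/10$. Hence $|g|\ge R_j/2$ at such a point. This proves (i)--(iii), except that the critical points need not yet be simple.

If $P$ is a multiple critical point other than the $Z_j$, add $\varepsilon\chi_P(Z)(Z-P)$ to $g$. Here $\chi_P$ is a smooth cutoff, equal to $1$ near $P$ and supported in a small disk, and $\varepsilon\ne0$ is small. This splits $P$ into simple critical points. If the disks and the numbers $\varepsilon$ are small enough, the sets $V_j$ and all the other assertions are unaffected.

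\emph{Step 4. The integral.}
Put $s=2-\sigma$. By \eqref{eq:SC}, and since $s<2$,
\[
 |\hat g'|^\sigma dA(z)=\left|\frac{dg}{d\zeta}\right|^\sigma\left|\frac{dz}{d\zeta}\right|^sd\alpha\,d\beta
 \quad\text{and}\quad
 \int_0^{2\pi k_j}\left|\frac{dz}{d\zeta}\right|^sd\beta\le Ck_j^{\sigma-1}\text{ for all }\alpha<1.
\]
For $\alpha\le-2\alpha_0$ we have $|dg/d\zeta|=R_je^\alpha$. This region contributes at most $CR_j^\sigma k_j^{\sigma-1}$.

The rest of $V_j$ lies in $|\alpha|<\alpha_0$. There $|\calE|\asymp R_j$, so $|u|\le Cj^2$ and hence $|\alpha|U(\beta)\le Cj^2$. Consequently,
\[
 |\alpha|\le Cj^2/M_j\quad\text{and}\quad|dg/d\zeta|\le CR_jU(\beta)\le CR_jj^2/|\alpha|.
\]
This part contributes at most $CR_j^\sigma k_j^{\sigma-1}j^2M_j^{\sigma-1}$. Since $j^2M_j^{\sigma-1}$ is bounded, (iv) follows.
\end{proof}

\subsection{A cascade of power maps}
Call a pair $(\sigma,a)$ \emph{admissible} if $0<\sigma<a$ and $2a-\sigma<1$. For such a pair, $(q\sigma,qa)$ is admissible whenever $q$ is close to $1$.

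\begin{lemma}[Dense integer values]\label{lem:G}
There is an absolute constant $R_*$ such that, for every nonincreasing function $\vartheta:(0,\infty)\to(0,1]$, some entire function $G$ has the following properties.
\begin{enumerate}
\item We have $G(0)=0\ne G'(0)$. All critical points are simple, and all critical values are integers. There are Jordan curves around $0$, tending to infinity, on which $\min|G|\to\infty$.
\item If $|v|\ge R_*$, then $D(v,\vartheta(|v|))$ meets $G^{-1}(\Z)$.
\item For each admissible pair, the function $\Phi=|G'|^\sigma(1+|\Ima G|)^{-a}$ satisfies
\[
 \int_{D(v,1)}\frac{\Phi(w)}{|w-v|}\,dA(w)=O(\vartheta(|v|))\quad\text{as }v\to\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. The quasiregular model.}
Put $m_n=2^n$ and $l_n=n+n_0$, where $n_0$ is a large absolute constant. We shall choose numbers $L_n\ge4(l_n+1)$ that are integer multiples of $\log2$. Define
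\[
 t_0=0,\quad t_{n+1}=t_n+L_n/m_{n+1},\quad C_0=4,\quad C_{n+1}=C_ne^{L_n}.
\]
In the variable $\xi=\log w$, the $n$th \emph{band} is the vertical strip between $(t_{n-1}+t_n)/2$ and $(t_n+t_{n+1})/2$. For $n=0$ it is a left half-plane. In this band put $\omega=m_n(\xi-t_n)$ and
\[
 G_*(\xi)=C_n\bigl(\chi(l_n-\Rea\omega)\,e^\omega+\chi(l_n+\Rea\omega)\,e^{2\omega}\bigr).
\]
Here $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.

For $n\ge1$ the band is given by $-L_{n-1}/2\le\Rea\omega\le L_n/4$. Near their common boundary, the formulas for bands $n$ and $n+1$ both reduce to $C_ne^{m_{n+1}(\xi-t_n)}$. Provided that $t_n\to\infty$, we obtain a quasiregular map of the $w$-plane, equal to $4w$ near $0$. Its dilatation in the $n$th band is $1+O(e^{-l_n})\le2$. Its critical points are given by $e^\omega=-1/2$. They are simple, with critical values $-C_n/4\in\Z$.

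For the smallest allowed values of $L_n$, the sequence $t_n$ converges to an absolute constant $t_*$. Let $N:\mathbb R\to[1,\infty)$ be any nondecreasing function. We use the smallest values except at a sequence of indices $n_1<n_2<\cdots$, where we arrange that $1\le t_{n+1}-t_n\le2$. Then $t_n\to\infty$ and $t_{n_{i+1}}\le t_*+2i$. If the $n_i$ grow fast enough, it follows that
\begin{equation}\label{eq:fast}
 m_n\ge N(\Rea\xi)\quad\text{whenever }\Rea\xi>t_*\text{ and }\xi\text{ lies in the }n\text{th band}.
\end{equation}

\emph{Step 2. Estimates for the model.}
Let $n\ge1$. In the $n$th band,
\[
 T:=C_n\max\{|e^\omega|,|e^{2\omega}|\}\ge C_{n-1}\ge4e^{(n-1)^2}.
\]
On the lines $\Ima\omega\in2\pi\Z$, the map $G_*$ is real, and its derivative with respect to $\Rea\omega$ is at least $T/2$. Hence every point of the band is within distance $C/m_n$ of a point where $G_*\in\Z$.

Let $\varrho\le1$ be the minimum of $1$ and the distance, in the $\omega$-plane, to the zero set of $\Ima G_*$ for the formula of the $n$th band. For $|\Rea\omega|\le n_0$, the map is $C_n$ times the fixed function $e^\omega+e^{2\omega}$. The imaginary part of this function is regular except for nondegenerate saddles, which lie on its zero set. Elsewhere $G_*$ is $C^2$-close, relative to $T$, to $C_ne^\omega$ or to $C_ne^{2\omega}$. Uniformly in $n$, we therefore have
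\[
 \|D_\omega G_*\|\ge cT\varrho,\quad|\Ima G_*|\ge c\varrho\|D_\omega G_*\|,
\]
and, for $0<\nu<1$,
\[
 \int_{D(\omega_0,r)}\varrho^{-\nu}\,dA(\omega)\le C\max\{r^{2-\nu},r^2\}.
\]

For an admissible pair, put $\nu=2a-\sigma$ and $\Phi_*=\|D_\xi G_*\|^\sigma(1+|\Ima G_*|)^{-a}$. In the $n$th band,
\[
 \Phi_*\le Cm_n^\sigma T^{\sigma-a}\varrho^{-\nu}\le Cm_n^{-1}\varrho^{-\nu}.
\]
Fix $r_1>0$ and let $\Rea\xi_0>t_*+r_1$. Summing over the bands and using \eqref{eq:fast}, we find that the integral of $\Phi_*$ over $D(\xi_0,r)$ is at most $Cr^{2-\nu}/N(\Rea\xi_0-r_1)$ for $r\le r_1$. A dyadic decomposition now gives
\begin{equation}\label{eq:weighted}
 \int_{D(\xi_0,r_1)}\frac{\Phi_*(\xi)}{|\xi-\xi_0|^\lambda}\,dA(\xi)\le\frac{C}{N(\Rea\xi_0-r_1)}\quad\text{for }0<\lambda<2-\nu.
\end{equation}

\emph{Step 3. Straightening.}
The measurable Riemann mapping theorem gives a $2$-quasiconformal map $\psi$, fixing $0$ and $1$, and an entire function $G$ with $G_*=\hat G\circ\tilde\psi$. Property (i) follows, the curves being the images of the boundaries of the bands.

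Write $v=\exp\tilde\psi(\xi_0)$, with $|v|$ large. By Lemma~\ref{lem:qc}(i), we have $\Rea\xi_0\ge\frac12\log|v|-C$. Put
\[
 N_v=N\bigl(\tfrac12\log|v|-C'\bigr),
\]
where $C'$ is a large absolute constant. The same lemma and Step~2 show that $G^{-1}(\Z)$ has a point within distance $C|v|N_v^{-1/2}$ of $v$ for $|v|\ge R_*$, provided that $N$ is large enough to make this distance less than $1$. Here $C$ and $R_*$ are absolute.

Let $J$ be the Jacobian of $\tilde\psi$, so that $|\hat G'\circ\tilde\psi|\le\|DG_*\|J^{-1/2}$. Substitute $w=\exp\tilde\psi(\xi)$ and use Lemma~\ref{lem:qc}(ii). For each $\varepsilon>0$ and large $|v|$,
\[
 \int_{D(v,1)}\frac{\Phi(w)}{|w-v|}\,dA(w)\le C|v|\int_{D(\xi_0,r_1)}\frac{\Phi_*\,J^{1-\sigma/2}}{|\xi-\xi_0|^{1+\varepsilon}}\,dA(\xi),
\]
where $r_1$ is absolute. Choose $q\in(1,2)$ and $\varepsilon>0$ with $q\nu<1$ and $q(1+\varepsilon)<2-q\nu$. Apply H\"older's inequality, estimate \eqref{eq:weighted} for the pair $(q\sigma,qa)$, and the integrability of $J$ from Lemma~\ref{lem:qc}(ii). The right side is then $O(|v|N_v^{-1/2})$.

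Both (ii) and (iii) follow if $N$ is chosen large enough in terms of $\vartheta$. This choice does not depend on $(\sigma,a)$.
\end{proof}

\section{The corrected model and its tracts}\label{sec:corrected}

\subsection{Moving the critical values}
Take $R_0\ge3R_*$, and let $g$ be given by Lemma~\ref{lem:g}. Enumerate its critical points other than the $Z_j$ as $P_1,P_2,\dots$. Choose small disjoint closed disks around them, on which $g$ is holomorphic and has no further critical point, and which miss all the sets $\overline{V_j}$ and $\Delta_j$. Let $\chi_i$ be a smooth cutoff supported in the $i$th disk and equal to $1$ near $P_i$. We consider the maps
\[
 g_1=g+\sum_i\varepsilon_i\chi_i\quad\text{with}\quad|\varepsilon_i|\le\eta_i.
\]
The bounds $\eta_i\in(0,1]$ are chosen so small that each such map has the same critical points as $g$, and has dilatation at most $2$ and tending to $1$ at infinity.

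Let $K_j=\overline{\calA_j}\cap\{|g|\ge R_j/5\}$. Cover this compact set by finitely many small disks $O$ centered in $K_j$, and let $v_O$ be the image of the center of $O$ under $g_1$. After decreasing the $\eta_i$, we can arrange that $g_1(O)\subset D(v_O,1)$ and that one of the following holds.
\begin{enumerate}
\item The map $g_1$ is injective on $O$, and $\|Dg_1\|\asymp1$ there.
\item The disk $O$ is centered at some $P_i$, the map $g_1$ is holomorphic and at most two-to-one on $O$, and $|g_1'|^2\asymp|g_1-v_O|$ there.
\end{enumerate}
The constants depend on $j$, but not on the $\varepsilon_i$. Each $\eta_i$ is subject to only finitely many conditions. Note that $|v_O|\ge R_j/6$.

Change variables in each disk $O$. In case (ii) this produces the weight $|w-v_O|^{\sigma/2-1}\le|w-v_O|^{-1}$. Thus there are constants $B_j$, independent of the $\varepsilon_i$, such that
\begin{equation}\label{eq:compact}
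 \int_{\log(K_j\cap\calA_j)}\|D\hat g_1\|^\sigma\,\Phi\circ\hat g_1\,dA\le B_j\sup_{|v|\ge R_j/6}\int_{D(v,1)}\frac{\Phi(w)}{|w-v|}\,dA(w)
\end{equation}
for all $0<\sigma<1$ and all measurable $\Phi\ge0$.

Since $R_j\to\infty$ and $g(P_i)\to\infty$, we can choose a nonincreasing function $\vartheta$, with values in $(0,1]$, such that
\begin{equation}\label{eq:vartheta}
 \vartheta(t)\le t^{-3},\quad\vartheta(R_j/6)\le\frac1{B_jk_j}\quad\text{and}\quad\vartheta(|g(P_i)|)\le\eta_i.
\end{equation}
Let $G$ be given by Lemma~\ref{lem:G}. By part (ii) of that lemma, we can fix the $\varepsilon_i$ so that $G(g_1(P_i))\in\Z$ for all $i$.

There is a $2$-quasiconformal map $\varphi$, fixing $0$ and $1$, for which $\Gamma=G\circ g_1\circ\varphi^{-1}$ is entire. Its dilatation tends to $1$ at infinity. Define
\begin{equation}\label{eq:f}
 f=\lambda\cos(\pi\Gamma),
\end{equation}
where $0<\lambda<1$ is so small that $|f(0)|<1$.

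\begin{proposition}[Singular values and local degrees]\label{prop:f}
The function $f$ is transcendental, has no finite asymptotic value, and satisfies $S(f)=\{-\lambda,\lambda\}$. Its local degree is $2k_j$ at $\varphi(Z_j)$ and at most $8$ at all other points. Moreover, $\log|\varphi(Z_j)|\asymp j$ for large $j$.
\end{proposition}
\begin{proof}
The critical values of $G$ are integers, and $G$ maps the critical values of $g_1$ to integers. Hence all critical values of $\Gamma$ are integers, and the critical values of $f$ are $\pm\lambda$. Away from the $Z_j$, each of $g_1$, $G$ and the cosine has local degree at most $2$. At $Z_j$ the three local degrees are $k_j$, $1$ and $2$. In particular, $f$ is transcendental. The last assertion follows from Lemma~\ref{lem:qc}(i).

Suppose that $f\circ\varphi$ has a finite limit along a curve to infinity. The components of the preimage of a small disk under the cosine are bounded, so $G\circ g_1$ is bounded on the curve. By Lemma~\ref{lem:G}(i), so is $g_1$. This is impossible, because the curve meets $\partial\calA_j$ for all large $j$, and $|g_1|\ge R_j/2-1$ there.
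\end{proof}

\subsection{Estimates on the tracts}
Choose $r_0\in(0,1)$ such that $|\cos(\pi G)|\le2$ on $D(0,r_0)$. Let $\Pi_j$ be the closed square $\overline{\log\calA_j}$, and put
\[
 \Sigma_j=\{z\in\Pi_j:|\hat g_1(z)|\ge r_0\}\quad\text{and}\quad\Gamma_*=G\circ\hat g_1.
\]
Far to the right, the set $\{\Rea F\ge1\}$ is covered by the sets $\tilde\varphi(\Sigma_j)$ and their translates by multiples of $2\pi i$.

\begin{lemma}[Content and integral bounds]\label{lem:tracts}
Let $(\sigma,a)$ be admissible, and put $s=2-\sigma$. As $j\to\infty$,
\begin{equation}\label{eq:tracts}
 \cont s(\tilde\varphi(\Sigma_j))\le k_j^{1-s+o(1)}\quad\text{and}\quad
 \int_{\tilde\varphi(\Sigma_j)\cap\{\Rea F\ge1\}}\frac{|F'|^\sigma}{(\Rea F)^a}\,dA\le k_j^{1-s+o(1)}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The content.}
By Lemma~\ref{lem:g}(i), the set $\Sigma_j$ corresponds under $\phi_j$ to a subset of the annulus $1-\Lambda_j/k_j\le|w|\le1$, where $\Lambda_j=O(\log R_j)$. Divide this annulus into $k_j$ equal sectors. By \eqref{eq:SC}, the $i$th sector from a zero of $1+w^4$ has an image under $\Theta$ of diameter at most $C\Lambda_j(ik_j)^{-1/2}$. For $1<s'<2$, the sum of the $s'$th powers of these diameters is therefore at most $C\Lambda_j^{s'}k_j^{1-s'}$. Apply the H\"older bound of Lemma~\ref{lem:qc}(ii), take $s'=s(1-\varepsilon)$, and let $\varepsilon\to0$. This proves the first estimate.

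\emph{The integral for the model.}
Let $\Phi$ be as in Lemma~\ref{lem:G}(iii), and put
\[
 I_j(\sigma,a)=\int_{\Sigma_j}\frac{\|D\Gamma_*\|^\sigma}{(1+|\Ima\Gamma_*|)^a}\,dA=\int_{\Sigma_j}\|D\hat g_1\|^\sigma\,\Phi\circ\hat g_1\,dA.
\]
By \eqref{eq:compact} and \eqref{eq:vartheta}, the part over $K_j$ contributes $O(1/k_j)$.

On the remaining part we have $g_1=g$ and $r_0\le|g|<R_j/5$. Its contribution is the integral of $\Phi n_j$ over $\{r_0\le|w|<R_j/5\}$, where
\[
 n_j(w)=\sum_{z\in\log V_j,\ \hat g(z)=w}|\hat g'(z)|^{-s}.
\]
The map $g:V_j\to D(0,R_j/4)$ is proper, and its only critical value is $0$. Hence $n_j$ is subharmonic in the punctured disk. The mean value inequality on $D(w,r_0/2)$ and Lemma~\ref{lem:g}(iv) give
\[
 n_j(w)\le C\int_{\log V_j}|\hat g'|^\sigma\,dA\le CR_j^\sigma k_j^{\sigma-1}\quad\text{for }r_0\le|w|<R_j/5.
\]
Since $\vartheta(t)\le t^{-3}$, the function $\Phi$ is integrable over the plane. We conclude that
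\begin{equation}\label{eq:Ij}
 I_j(\sigma,a)\le k_j^{\sigma-1+o(1)}\quad\text{for every admissible pair}.
\end{equation}

\emph{The integral for $f$.}
Where $\Rea F\ge1$, formula \eqref{eq:f} gives $|F'|\le C|\hat\Gamma'|$ and $\Rea F\asymp1+|\Ima\hat\Gamma|$. Let $J$ be the Jacobian of $\tilde\varphi$. Since $\Gamma_*=\hat\Gamma\circ\tilde\varphi$, the integral in \eqref{eq:tracts} is at most
\[
 C\int_{\Sigma_j}\frac{\|D\Gamma_*\|^\sigma}{(1+|\Ima\Gamma_*|)^a}\,J^{1-\sigma/2}\,dA\le C_q\,I_j(q\sigma,qa)^{1/q}.
\]
The last step uses H\"older's inequality and Lemma~\ref{lem:qc}(ii), and holds for every $q>1$ close to $1$ once $j$ is large. By \eqref{eq:Ij}, the right side is at most $k_j^{\sigma-1/q+o(1)}$. Now let $q\downarrow1$.
\end{proof}

\section{The Hausdorff dimension of the escaping set}\label{sec:dimension}

\subsection{The lower bounds}
The hypotheses of Theorems~\ref{thm:main}, \ref{thm:proximity} and~\ref{thm:classB}(ii) are preserved under conjugation by a dilation, so we may assume that $f$ is normalized. These three results then follow from Theorem~\ref{thm:criterion}, together with Propositions~\ref{prop:speiser} and~\ref{prop:valence}.

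For Theorem~\ref{thm:classB}(i), choose $R'<R$ with $S(f)\cup\{f(0)\}\subset D(0,R')$, and replace $f$ by $z\mapsto f(R'z)/R'$. Apply Proposition~\ref{prop:width} with $b=\log(R/R')$, and then Theorem~\ref{thm:criterion}.\qed

\subsection{The case \texorpdfstring{$0<p<\infty$}{0<p<infinity}}\label{sec:finitep}
Let $f$ be the function \eqref{eq:f}, and suppose that $k_j\ge j^p$ for large $j$. Fix $s$ with $1+1/(1+p)<s<2$, and put $\sigma=2-s$. Then $\sigma<p(s-1)$, so we can choose $a<p(s-1)$ such that $(\sigma,a)$ is admissible.

By Lemma~\ref{lem:qc}(i), the rectangle $S_x$ meets a bounded number of the sets $\tilde\varphi(\Pi_j)+2\pi in$, all of which have $j\asymp x$. Lemma~\ref{lem:tracts} shows that both quantities in Proposition~\ref{prop:upper} are at most $x^{-p(s-1)+o(1)}=o(x^{-a})$. Hence $\dimH I(f)\le s$. The function does not depend on $s$, so
\begin{equation}\label{eq:upperp}
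 \dimH I(f)\le1+\frac1{1+p}.
\end{equation}

Now take $k_j=2+\lfloor j^p\rfloor$. Proposition~\ref{prop:f} gives $\deg(f,z)=O((\log|z|)^p)$, so equality holds in \eqref{eq:upperp} by Theorem~\ref{thm:main}. The conjugate $z\mapsto f(\lambda z)/\lambda$ has singular values $\pm1$. This proves Theorem~\ref{thm:sharp}(i).\qed

\subsection{The case of dimension one}\label{sec:endpoint}
Take $k_j=2+\lfloor e^{\sqrt j}\rfloor$. Then \eqref{eq:upperp} holds for every $p$, and so $\dimH I(f)=1$ by \cite[Theorem~9.1]{BR}. Together with Theorems~\ref{thm:main} and~\ref{thm:sharp}(i), this recovers \cite[Theorem~1.1]{FS}.

To prove Theorem~\ref{thm:sharp}(ii), keep this sequence and modify $g_1$ once more before straightening. In a small disk around $Z_j$, on which $|g_1|<r_0/(2j)$, split the critical point into simple ones as in Step~3 of the proof of Lemma~\ref{lem:g}. Make the perturbation so small that $|g_1|<r_0/j$ on this disk, and that the dilatation is still at most $2$ and tends to $1$ at infinity.

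The new critical values of $g_1$ tend to $0$. Thus, for small $\lambda$, the function \eqref{eq:f} is a normalized element of $\calB$, and its singular values can accumulate only at $\lambda$. Its local degrees are at most $8$. It has no finite asymptotic value, by the proof of Proposition~\ref{prop:f}.

Neither the sets $\Sigma_j$ nor the values of $\hat g_1$ on them have changed. Lemma~\ref{lem:tracts} and \eqref{eq:upperp} therefore remain valid, and $\dimH I(f)=1$. By Theorem~\ref{thm:main}, the set $S(f)$ must be infinite, so $\lambda$ is its only accumulation point.\qed

\end{document}
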